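# A direct proof of the averaging criterion for regime-switching diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao proved that an elliptic diffusion with Markov switching is transient or exponentially ergodic when a common Lyapunov function has negative average growth rate. We give a short, complete proof from Itô's formula and the law of large numbers for a finite Markov chain. It needs no Perron–Frobenius theory, Poisson equation, strong Feller property, small sets or Harris theorem. The main step is a total variation estimate that holds for every fixed switching path.

## 1. The theorem

Let $\Lambda$ be an irreducible continuous-time Markov chain on a finite set $\mathcal M$, with generator $Q$ and invariant law $\mu$. Let $B$ be an independent Brownian motion in $\mathbb R^d$, and let
$$dX_t=b(X_t,\Lambda_t)\,dt+\sigma(X_t,\Lambda_t)\,dB_t, \tag{1}$$
where $\sigma$ is a $d\times d$ matrix. In this setting, hypothesis (H) of [12] says that for some $\ell,\lambda>0$,
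$$|b(x,i)-b(y,i)|+\|\sigma(x,i)-\sigma(y,i)\|\le \ell|x-y|,\qquad \sigma\sigma^*\ge\lambda I. \tag{H}$$
Write $L_i$ for the generator of the diffusion in regime $i$, and $P_t$ for the transition kernel of $(X,\Lambda)$.

**Theorem** (Shao [12, Theorem 2.1]). *Assume (H). Suppose that $V\in C^2(\mathbb R^d)$, $\rho_0>0$ and $\beta_i\in\mathbb R$ satisfy*
$$V(x)>0,\qquad L_iV(x)\le\beta_iV(x)\qquad(|x|>\rho_0,\ i\in\mathcal M), \tag{2}$$
*and that $\bar\beta:=\sum_i\mu_i\beta_i<0$.*

**(a)** *If $V(x)\to0$ as $|x|\to\infty$, the process is transient: $|X_t|\to\infty$ almost surely from every initial state.*

**(b)** *If $V(x)\to\infty$ as $|x|\to\infty$, the process is exponentially ergodic. More precisely, add a constant to $V$ so that $V\ge1$. There are a unique invariant probability $\pi$ and constants $p,c,C>0$ such that, for all $z=(x,i)$ and $t\ge0$,*
$$\|P_t(z,\cdot)-\pi\|_{V^p}\le Ce^{-ct}V(x)^p,\qquad\text{where }\ \|\nu\|_{V^p}=\sup_{|f|\le V^p}|\nu(f)|.$$

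The norm in (b) dominates the total variation norm used in [12].

## 2. Earlier proofs and what is new

Shao builds a Lyapunov function $\xi_iV(x)^p$ for the pair $(X,\Lambda)$, using the Perron–Frobenius theorem and an eigenvalue estimate of Bardet, Guérin and Malrieu [1]. He then quotes Foster–Lyapunov criteria, the strong Feller property and an ergodic theorem of Xi [13].

The quickest known construction of such a function is that of Khasminskii, Zhu and Yin [7]: solve $Q\chi=\bar\beta-\beta$ and take $\xi_i=1+p\chi_i$. This shortens the linear algebra, but one still has to prove a local mixing property and apply a Harris-type theorem. Cloez and Hairer [4, Theorem 1.7] had obtained exponential ergodicity for general switching processes, assuming small sets and using Perron–Frobenius and Harris' theorem. Later extensions, such as [8, Proposition 3.1] and [3], also combine a Lyapunov function for the pair with irreducibility or minorization.

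The proof below instead uses the additive functional
$$A_t=\int_0^t\beta_{\Lambda_s}\,ds,\qquad A_t/t\to\bar\beta<0\quad\text{almost surely}.$$

| Task | Earlier proofs | This proof |
|---|---|---|
| Using $\bar\beta<0$ | Perron–Frobenius or Poisson equation | Law of large numbers for $A_t$ |
| Transience | Lyapunov function for the pair, then a general criterion | The supermartingale $V(X_t)e^{-A_t}$ |
| Local mixing | Strong Feller property and irreducibility, or minorization | One Itô computation |
| Exponential convergence | Harris or Meyn–Tweedie theorem | The same computation, averaged over $\Lambda$ |

The simplification concerns the complete argument. The text in [12] is brief because it quotes the results in the middle column. Here they are not needed, and Sections 3–5 are the whole proof. To my knowledge, this route and the estimate for arbitrary switching paths in Section 4 are new.

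Several devices are borrowed:

- The coupling is a variant of those of Lindvall–Rogers [9] and Chen–Li [2].
- Eberle, Guillin and Zimmer [5] combine coupling with a Lyapunov function to avoid small sets, for additive noise without switching.
- Geometric means of a distance and a Lyapunov function appear in [6, 11].
- The two facts about $\Lambda$ in Section 5 are standard, and are used similarly in [10] and [4] respectively.

Besides basic SDE theory, we use the following form of Itô's formula. The *drift* of an Itô process means its $dt$ coefficient. Suppose $Z\ge0$ is an Itô process on a stochastic interval $[0,T)$, with $Z_0$ deterministic and drift at most $c_tZ_t$. Then $Z_t\exp(-\int_0^tc_s\,ds)$ is a nonnegative local supermartingale there. By localization and Fatou's lemma, every stopping time $\tau$ satisfies
$$\mathbb E\Big[Z_\tau\, e^{-\int_0^\tau c_s\,ds};\ \tau<T\Big]\le Z_0. \tag{3}$$

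## 3. Proof of (a)

Fix $\rho>\rho_0$. Put $\tau=\inf\{t:|X_t|\le\rho\}$ and $v=\min_{|y|=\rho}V(y)>0$. For $|x|>\rho$, (2) and (3) give
$$v\,\mathbb E_{x,i}[e^{-A_\tau};\tau<\infty]\le V(x).$$
Hence, for every $a>0$,
$$\mathbb P_{x,i}(\tau<\infty)\le \mathbb P_i\big(\sup\nolimits_tA_t>a\big)+e^aV(x)/v. \tag{4}$$
Since $A_t\to-\infty$, the supremum is almost surely finite. Letting $|x|\to\infty$ and then $a\to\infty$ shows that $\mathbb P_{x,i}(\tau<\infty)\to0$ as $|x|\to\infty$.

The process leaves every ball almost surely. Indeed, by ellipticity, $L_ie^{mx_1}$ is bounded below by a positive constant on the ball when $m$ is large, so Dynkin's formula bounds the mean exit time. From any initial state, the strong Markov property at the exit from a large ball of radius $R$ now gives
$$\mathbb P\big(\liminf_{t\to\infty}|X_t|<\rho\big)\le\sup_{|y|=R,\ j\in\mathcal M}\mathbb P_{y,j}(\tau<\infty)\xrightarrow[R\to\infty]{}0.$$
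As $\rho$ is arbitrary, $|X_t|\to\infty$ almost surely. ∎

## 4. An estimate for every switching path

Now let $V\to\infty$, and add a constant so that $V\ge1$. By (2) and continuity, there is $C_0\ge0$ such that
$$L_iV\le\beta_iV+C_0\qquad\text{on }\mathbb R^d,\ \text{for all } i. \tag{5}$$

In this section, replace $\Lambda$ by a deterministic path $\omega$ with finitely many jumps in bounded intervals. Then $A_t=\int_0^t\beta_{\omega_s}ds$ is deterministic. Let $K^\omega_{s,t}$ be the transition kernel of (1) from time $s$ to time $t$.

**Proposition.** *For every $\varepsilon>0$ there is $p_0\in(0,1)$ such that, for all $p\in(0,p_0]$, all paths $\omega$, all $s\le t$ and all measurable $g$ with $|g|\le V^p$,*
$$|K^\omega_{s,t}g(x)-K^\omega_{s,t}g(y)|\le4\,\big(V(x)+V(y)\big)^p\,e^{p(A_t-A_s+\varepsilon(t-s))}. \tag{6}$$

**Proof.** We may take $s=0$ and $x\ne y$. We omit the regime $\omega_t$ from $b$, $\sigma$ and $\beta$.

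*Step 1: a coupling.* Let $X$ and $Y$ solve (1) from $x$ and $y$. We drive $X$ by $B$, and $Y$ by the same noise with one component resampled. While $X\ne Y$, put
$$r=|X-Y|,\qquad n=(X-Y)/r,$$
and define a unit vector $u$ and a number $\alpha>0$ by $\sigma(Y)u=\alpha n$. By (H), $\alpha^2\ge\lambda$. With $W$ an independent real Brownian motion, drive $Y$ by
$$dB'=(I-uu^*)\,dB+u\,dW.$$

The coefficients of this system are locally Lipschitz off the diagonal, so it has a solution there up to a lifetime $T$. Set $u=0$ from time $T$ on. By Lévy's characterization, $B'$ is a Brownian motion. Thus $X$ and $Y$ extend to the global solutions of (1) driven by $B$ and $B'$. These do not explode, so $T$ is their meeting time. By pathwise uniqueness they agree after $T$.

*Step 2: the distance.* Put $D=\sigma(X)-\sigma(Y)$. Before $T$,
$$d(X-Y)=(b(X)-b(Y))\,dt+D\,dB+\alpha n\,(u\cdot dB-dW).$$
The Hessian of the Euclidean norm is $(I-nn^*)/r$, which annihilates $n$. Therefore
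$$dr=\Big(n\cdot(b(X)-b(Y))+\frac{\|(I-nn^*)D\|_{\rm HS}^2}{2r}\Big)dt+(D^*n+\alpha u)\cdot dB-\alpha\,dW.$$
Choose $k\ge1$ with $\lambda k\ge\ell+d\ell^2/2$. Then the drift of $r$ is at most $\lambda kr$. Because of the $dW$ term, its quadratic variation grows at rate at least $\lambda$. Let
$$\psi(r)=1+\int_0^re^{-k(1+a)^2}da.$$
Then $1\le\psi\le2$, $\psi'>0$ and $\psi''=-2k(1+r)\psi'<0$. So
$$\text{drift of }\psi(r)\ \le\ \lambda kr\psi'+\tfrac\lambda2\psi''\ =\ -w(r)\,\psi(r), \tag{7}$$
where $w=\lambda k\psi'/\psi$ is continuous and strictly positive on $[0,\infty)$.

*Step 3: the Lyapunov function.* Put $U=V(X)+V(Y)$. By (5), its drift is at most $(\beta+2C_0/U)U$. The ratio $2C_0/U$ is bounded. It exceeds $\varepsilon$ only when $(X,Y)$ lies in a fixed bounded set, and there $w(r)$ is bounded away from zero. Hence there is $M>0$, independent of $x$, $y$ and $\omega$, such that
$$\text{drift of }U\ \le\ \big(\beta+\varepsilon+Mw(r)\big)\,U. \tag{8}$$

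*Step 4: the geometric mean.* Let $p\le p_0:=1/(1+M)$ and
$$G=U^p\,\psi(r)^{1-p}.$$
This is a concave function of $(U,\psi(r))$, so the second-order term in Itô's formula, including the cross-variation, is nonpositive. By (7) and (8),
$$\text{drift of }G\ \le\ \big(p(\beta+\varepsilon)+pMw-(1-p)w\big)\,G\ \le\ p(\beta+\varepsilon)\,G.$$
Now (3) gives $\mathbb E[G_t;\,t<T]\le G_0\,e^{p(A_t+\varepsilon t)}$. Since
$$|g(X_t)-g(Y_t)|\le2G_t\mathbf 1_{\{t<T\}}\qquad\text{and}\qquad G_0\le2\big(V(x)+V(y)\big)^p,$$
this proves (6). ∎

## 5. Proof of (b)

Take $\varepsilon=-\bar\beta/2$. Start copies $\Lambda,\Lambda'$ of the chain at $i,j$. Run them independently until their meeting time $S$, and together afterwards. For every sufficiently small $q>0$ there are $C,c>0$, independent of $i,j$, such that
$$\mathbb E\,e^{q(A_t+\varepsilon t)}\le Ce^{-ct}\quad(t\ge0),\qquad\qquad \mathbb E\,e^{qS}\le C. \tag{9}$$

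For the first bound, bounded convergence gives $t_0$ with $\mathbb E_i[A_{t_0}+\varepsilon t_0]<0$ for all $i$. Differentiating at $q=0$ shows that $\max_i\mathbb E_ie^{q(A_{t_0}+\varepsilon t_0)}<1$ for small $q>0$. Iterate using the Markov property; the last incomplete time interval contributes a bounded factor. For the second bound, the chains meet within unit time with positive probability from each of the finitely many pairs of states, so $S$ has a geometric tail.

*Averaging the Proposition.* Let $\gamma=C_0+\max_i|\beta_i|$. Then $|A_t|\le\gamma t$. Also $L_iV\le\gamma V$, so (3) gives
$$K^\omega_{0,t}V\le e^{\gamma t}V\qquad\text{for every path }\omega. \tag{10}$$
Fix $z=(x,i)$, $z'=(y,j)$, $p\le p_0$ and a measurable $f$ on $\mathbb R^d\times\mathcal M$ with $|f|\le V^p$. Put $U_0=V(x)+V(y)$. Since the switching is independent of the Brownian motion,
$$P_tf(z)-P_tf(z')=\mathbb E\,\Delta,\qquad \Delta=K^\Lambda_{0,t}[f(\cdot,\Lambda_t)](x)-K^{\Lambda'}_{0,t}[f(\cdot,\Lambda'_t)](y).$$

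If $S\le t$, the paths agree on $[S,t]$. Integrate (6), with $s=S$, against $K^\Lambda_{0,S}(x,\cdot)\otimes K^{\Lambda'}_{0,S}(y,\cdot)$. Jensen's inequality and (10) give
$$|\Delta|\le4\,(e^{\gamma S}U_0)^p\,e^{p(A_t-A_S+\varepsilon t)}.$$
If $S>t$, they give $|\Delta|\le2(e^{\gamma t}U_0)^p$ directly. Using $|A_s|\le\gamma s$, we obtain in both cases
$$|\Delta|\le4\,U_0^p\;e^{p(A_t+\varepsilon t)}\,e^{2p\gamma S}.$$
Fix $p\le p_0$ so small that (9) holds for $q=2p$ and $q=4p\gamma$. The Cauchy–Schwarz inequality yields, with new constants,
$$\|P_t(z,\cdot)-P_t(z',\cdot)\|_{V^p}\le Ce^{-ct}\big(V(x)+V(y)\big)^p. \tag{11}$$

*The invariant law.* For $0\le h\le1$, integrate (11) against $P_h(z,dz')$ and use (10):
$$\|P_t(z,\cdot)-P_{t+h}(z,\cdot)\|_{V^p}\le C(1+e^\gamma)^pe^{-ct}V(x)^p.$$
The signed measures of finite $V^p$-norm form a Banach space. Summing a geometric series, we see that $P_t(z,\cdot)$ converges to a probability $\pi$ with the bound stated in (b). By (11), $\pi$ does not depend on $z$.

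For bounded measurable $f$, we have $\pi(P_hf)=\lim_tP_{t+h}f(z)=\pi(f)$, so $\pi$ is invariant. Any invariant probability $\pi'$ satisfies $\pi'(f)=\pi'(P_tf)\to\pi(f)$, so $\pi'=\pi$. ∎

## 6. Further consequences

**The M-matrix criterion.** Suppose that $\xi>0$ takes finitely many values and satisfies
$$Q\xi+\beta\xi\le-\eta\xi\qquad\text{for some }\eta>0. \tag{12}$$
Then $\xi_{\Lambda_t}e^{A_t+\eta t}$ is a nonnegative supermartingale, hence almost surely bounded. So $\limsup A_t/t\le-\eta$.

If $\mathcal M$ is finite and $-(Q+\operatorname{diag}\beta)$ is a nonsingular M-matrix, then $\xi=-(Q+\operatorname{diag}\beta)^{-1}\mathbf 1$ is positive and satisfies (12). Thus $\bar\beta<0$, and [12, Theorem 2.5] is a special case of the theorem proved above.

**Countably many regimes.** Let $\Lambda$ be a nonexplosive chain on a countable set. Assume that $X$ is nonexplosive, that (2) holds, and that $A_t\to-\infty$ almost surely. Let $\tau$ be as in Section 3.

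- If $V\to0$, then (4) still shows that $\mathbb P_{x,i}(\tau<\infty)\to0$ as $|x|\to\infty$, for each $i$.
- If $V\to\infty$, then $\tau<\infty$ almost surely. Indeed, on $\{\tau=\infty\}$ the nonnegative supermartingale $V(X_{t\wedge\tau})e^{-A_{t\wedge\tau}}$ would tend to infinity.

These are transience and recurrence in the sense of hitting a ball, the form in which the finite partition criterion [12, Theorem 2.7] is proved. The partition there produces a solution of (12), so it is one way of checking that $A_t\to-\infty$.

The law of large numbers can be sharper. In [12, Example 2.1], $\Lambda$ moves on $\{1,2,\dots\}$, up at rate $1$ and down at rate $2$, and
$$dX_t=(\kappa-1/\Lambda_t)X_t\,dt+\sqrt2\,dB_t,$$
with reflection at $0$. The partitions used there give recurrence for $\kappa<(11-\sqrt{73})/4\approx0.614$ and transience for $\kappa>\sqrt3-1\approx0.732$.

Here $\mu_i=2^{-i}$, so $\sum_i\mu_i/i=\log2$, and the reflection plays no role before $\tau$. For recurrence, take $V=x$ and $\beta_i=\kappa-1/i$. For transience, take $V=1/x$ and $\beta_i=-\kappa+1/i+2\rho_0^{-2}$ with $\rho_0$ large. In the same sense of hitting a ball, we obtain recurrence for $\kappa<\log2$ and transience for $\kappa>\log2$.

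The criteria in [12] for state-dependent switching, and those using two test functions, have different hypotheses and are not treated here.
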